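\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\newcommand{\Ok}{{\mathcal O}}
\newcommand{\Dk}{{\mathcal D}}
\newcommand{\Ek}{{\mathcal E}}
\newcommand{\Pk}{{\mathcal P}}
\newcommand{\Dsc}{{\mathscr D}}
\newcommand{\pb}{\boldsymbol{p}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\Dh}{\dim_{\rm H}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\dZ}[1]{{\|#1\|}_{\scriptscriptstyle \R/\Z}}

\begin{document}

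\title[A short proof of Fourier decay]
{A short proof of Fourier decay for typical homogeneous
self-similar measures in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the invariant measures of iterated function systems
$\{Ax+a_j\}_{j=0}^m$ in $\R^d$. For a similitude $A$, Solomyak proved two
theorems on power Fourier decay for typical parameters: one for spanning
digit sets, and one for affinely irreducible systems in even dimensions.
We deduce both from one short argument, which rests on the fact that the
difference of two linear recurrence sequences is again such a sequence.
The argument also covers odd dimensions and self-affine measures. It
produces a single set $\Ek\subset\C$ of Hausdorff dimension zero such that
every affinely irreducible system for which $A$ has no eigenvalue in $\Ek$
has power Fourier decay, for all positive weights.
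\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction and statement of results}

The Fourier transform of a Borel probability measure $\mu$ on $\R^d$ is
the function
$$
\muhat(\xi)=\int_{\R^d}e^{-2\pi i\langle\xi,x\rangle}\,d\mu(x).
$$
One calls $\mu$ {\em Rajchman} if $\muhat$ vanishes at infinity. We are
concerned with the stronger property of {\em power Fourier decay}, written
$\mu\in\Dsc_d$, which means that $|\muhat(\xi)|=O(|\xi|^{-\gam})$ as
$|\xi|\to\infty$, for some $\gam>0$.

Throughout the paper, $A$ is an invertible real $d\times d$ matrix of
spectral radius less than one, $\Dk=\{a_0,\ldots,a_m\}\subset\R^d$ is a set
of digits with $a_0=0$ and $m\ge1$, and $\pb=(p_0,\ldots,p_m)$ is a
probability vector with positive entries. The invariant measure
$\mu=\mu(A,\Dk,\pb)$ of the system $\{Ax+a_j\}_{j=0}^m$ is the law of
\begin{equation}\label{eq:series}
\sum_{n=0}^\infty A^n a_{j_n},
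\end{equation}
where the $j_n$ are independent with distribution $\pb$. This is a
{\em homogeneous self-affine measure}. It is {\em self-similar} when
$A=\thet^{-1}\Ok$, with $\thet>1$ and $\Ok$ orthogonal. We say that $\Dk$
is {\em cyclic} for $A$, or that the system is {\em affinely irreducible},
if the vectors $A^na_j$ span $\R^d$. Without this condition $\mu$ lives on
a hyperplane, and $\muhat$ does not decay.

\subsection{Historical background}
The subject began with Bernoulli convolutions, that is, with $d=m=1$ and
$A=\thet^{-1}$. Erd\H{o}s \cite{Erd1} found that they are not Rajchman when
$\thet$ is a Pisot number other than $2$, so some parameters have to be
excluded. He then established power decay for almost every $\thet$
\cite{Erd2}, and Kahane \cite{Kahane} observed that the exceptions form a
set of Hausdorff dimension zero. An account of this {\em Erd\H{o}s--Kahane
argument} is given in \cite{PSS00}. Its main use is in proofs of absolute
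continuity, notably that of Shmerkin \cite{Shm14}.

Shmerkin and Solomyak extended the argument to complex contraction ratios
\cite{ShSol16b}. Solomyak treated almost every real diagonal matrix in
\cite{Sol22}, and similitudes of $\R^d$ in \cite{Sol25}. The Rajchman
property in higher dimensions has been characterized algebraically; see
Rapaport \cite{Rap22} for self-similar systems and Feng and Yi
\cite{FengYi} for homogeneous self-affine ones.

Our aim is a simpler proof of the two main results of \cite{Sol25}. Part
(a) below is Theorem~1.2 of that paper, and parts (b) and (c) make up its
Theorem~1.3.

\begin{theorem}[Solomyak \cite{Sol25}]\label{th:Sol}
\ 
\begin{enumerate}
\item[{\bf (a)}] Fix $d\ge1$, an orthogonal matrix $\Ok$, a digit set $\Dk$
spanning $\R^d$, and $\pb$. The set of $\thet>1$ with
$\mu(\thet^{-1}\Ok,\Dk,\pb)\notin\Dsc_d$ has Hausdorff dimension zero.

\item[{\bf (b)}] Let $d$ be even. Almost every pair $(\thet,\Ok)$, for the
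product of Lebesgue and Haar measures, is such that
$\mu(\thet^{-1}\Ok,\Dk,\pb)\in\Dsc_d$ for all cyclic $\Dk$ and all $\pb$.

\item[{\bf (c)}] Identify $\R^{2s}$ with $\C^s$, writing
$\xi=(\zeta_1,\ldots,\zeta_s)$ and $a_j=(a_j^{(1)},\ldots,a_j^{(s)})$. Let
$$
A=\thet^{-1}\,{\rm Diag}[e^{-2\pi i\alpha_1},\ldots,e^{-2\pi i\alpha_s}],
$$
where the $\alpha_t\in(0,\frac12)$ are distinct, and suppose that each of
the $s$ coordinates is non-zero for some digit. Fix $\thet>1$, $\pb$, an
index $\ell$, and the angles $\alpha_t$ with $t\ne\ell$. For every
$\alpha_\ell$ outside a set of Hausdorff dimension zero there is $\gam>0$
such that $|\muhat(\xi)|=O(|\xi|^{-\gam})$, uniformly on the cone
$\{\xi:\ |\zeta_\ell|=\max_t|\zeta_t|\}$.
\end{enumerate}
\end{theorem}

\subsection{Statement of new results}
For an eigenvalue $\lam$ of $A$, let $\Pi_\lam$ be the spectral projection
of $\C^d$ onto its generalized eigenspace. The pairing
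$\langle\cdot,\cdot\rangle$ is extended to $\C^d$ bilinearly.

\begin{theorem}\label{th:main}
There is a set $\Ek\subset\C$, with $\Dh(\Ek)=0$, such that the following
statements hold for every $d\ge1$ and every measure $\mu=\mu(A,\Dk,\pb)$.
\begin{enumerate}
\item[{\bf (i)}] Let $A$ be diagonalizable over $\C$, let $\lam\notin\Ek$
be an eigenvalue of $A$, and let $\kappa>0$. Then for some $\gam>0$ we have
$|\muhat(\xi)|=O(|\xi|^{-\gam})$, uniformly on the cone
$$
\Gamma_\lam(\kappa)=\bigl\{\xi\in\R^d:\
\max_j|\langle\xi,\Pi_\lam a_j\rangle|\ge\kappa|\xi|\bigr\}.
$$
\item[{\bf (ii)}] If $\Dk$ is cyclic and $A$ has no eigenvalue in $\Ek$,
then $\mu\in\Dsc_d$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sim}
There is a set $\Ek_0\subset(1,\infty)$, with $\Dh(\Ek_0)=0$, such that
$\mu(\thet^{-1}\Ok,\Dk,\pb)\in\Dsc_d$ for every
$\thet\in(1,\infty)\setminus\Ek_0$, every $d\ge1$, every orthogonal $\Ok$,
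every cyclic $\Dk$, and every $\pb$.
\end{corollary}

The corollary removes the restriction to even $d$, which was left open in
\cite[Remark~1.4(b)]{Sol25}. Theorem~\ref{th:main} also settles the cases
of complex eigenvalues and Jordan blocks raised in
\cite[Remark~1.5(b)]{Sol22}. As in the earlier work, the exceptional set is
not explicit.

\begin{proof}[Derivation of Corollary~\ref{cor:sim} and
Theorem~\ref{th:Sol}]
Take $\Ek_0=\{1/|z|:\ z\in\Ek,\ 0<|z|<1\}$. This is a locally Lipschitz
image of a subset of $\Ek$, so its dimension is zero. All eigenvalues of
$\thet^{-1}\Ok$ have modulus $1/\thet$, and the corollary follows from
Theorem~\ref{th:main}(ii). It contains (a), since a spanning set is cyclic,
and (b), since $\Ek_0$ is Lebesgue null.

For (c), put $\lam_t=\thet^{-1}e^{-2\pi i\alpha_t}$. The angles
$\alpha_\ell$ with $\lam_\ell\in\Ek$ form a set of dimension zero. The $2s$
eigenvalues $\lam_t,\ov\lam_t$ are distinct, and
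$$
\langle\xi,A^na_j\rangle
={\rm Re}\sum_{t=1}^s\ov\zeta_t\,a_j^{(t)}\lam_t^n .
$$
Reading off the coefficient of $\lam_\ell^n$ gives
$\langle\xi,\Pi_{\lam_\ell}a_j\rangle=\frac12\ov\zeta_\ell\,a_j^{(\ell)}$.
The cone in (c) therefore lies in $\Gamma_{\lam_\ell}(\kappa)$ with
$\kappa=\max_j|a_j^{(\ell)}|/(2\sqrt s)>0$, and Theorem~\ref{th:main}(i)
applies.
\end{proof}

\subsection{The method}
The proofs in \cite{ShSol16b,Sol22,Sol25} round an exponential sum to the
nearest integers. They recover an unknown eigenvalue, and predict the next
integer, by non-linear formulas in the preceding integers. One must then
control denominators and propagate errors through these formulas. For
Theorem~\ref{th:Sol}(c) one must also freeze the remaining eigenvalues and
solve a non-linear system.

We compare two exponential sums with each other instead. Their difference
satisfies a {\em linear} recurrence with bounded coefficients, whatever
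their exponents are. Consequently, if they are close modulo one, then they
are close (Lemma~\ref{lem:key}). This replaces all the steps just listed.

The general plan, in which a count of sparse patterns gives an efficient
cover of the bad parameters, is that of Erd\H{o}s and Kahane. From
\cite{Sol22,Sol25} we take the splitting of frequencies by a dominant
coordinate and the use of a difference operator to isolate one exponential.
The fact that recurrence sequences are closed under subtraction is textbook
material \cite{EPSW}. Arguments that turn smallness modulo one into
rigidity by means of a recurrence go back at least to Pisot \cite{Pisot}.
What appears to be new is the comparison of two sums with unrelated
exponents, and the resulting construction of $\Ek$. No result from these
papers is used in the proof.

Sections~\ref{sec:prelim} and~\ref{sec:proof} treat diagonalizable $A$,
which includes all similitudes and so completes the proof of
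Theorem~\ref{th:Sol}. Section~\ref{sec:jordan} is needed only for Jordan
blocks.

\section{Preliminary steps and reduction to exponential sums}
\label{sec:prelim}

Write $\dZ{t}$ for the distance from $t\in\R$ to $\Z$, and let
$\eps=\min_jp_j$. We begin with a standard estimate; compare
\cite[Lemma~2.1]{Sol22}.

\begin{lemma}\label{lem:elem}
For every $\xi\in\R^d$ and $1\le j\le m$,
$$
|\muhat(\xi)|\le\exp\Bigl(-8\eps^2\sum_{n=0}^\infty
\dZ{\langle\xi,A^na_j\rangle}^2\Bigr).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:series},
$\muhat(\xi)=\prod_{n\ge0}\sum_r p_re^{-2\pi i\langle\xi,A^na_r\rangle}$.
For real numbers $t_0=0,t_1,\ldots,t_m$ we have
$$
\Bigl|\sum_rp_re^{-2\pi it_r}\Bigr|^2
=1-4\sum_{r<r'}p_rp_{r'}\sin^2\pi(t_r-t_{r'})
\le1-16\eps^2\dZ{t_j}^2,
$$
where we kept only the pair $(0,j)$ and used $|\sin\pi t|\ge2\dZ{t}$. Now
apply $1-u\le e^{-u}$ to each factor.
\end{proof}

For diagonalizable $A$, Theorem~\ref{th:main} reduces to the following
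statement about scalar sequences.

\begin{prop}\label{prop:main}
There is a set $\Ek\subset\C$, with $\Dh(\Ek)=0$, which has the following
property. Let $\lam_1,\ldots,\lam_q$ be distinct complex numbers with
$0<|\lam_i|<1$, and suppose that $\lam_1\notin\Ek$. Then there are $b>0$
and $R_0>1$ such that
$$
\sum_{n=0}^\infty\dZ{x_n}^2\ge b\log R
$$
for every real sequence $x_n=\sum_{i=1}^qc_i\lam_i^n$ whose coefficients
$c_i\in\C$ satisfy $R:=|c_1|\ge R_0$ and $\max_i|c_i|\le R^2$.
\end{prop}

\begin{proof}[Derivation of Theorem~\ref{th:main} for diagonalizable $A$]
(i) Let $\lam_1=\lam,\lam_2,\ldots,\lam_q$ be the distinct eigenvalues of
$A$. Given $\xi\in\Gamma_\lam(\kappa)\setminus\{0\}$, choose $j$ with
$R:=|\langle\xi,\Pi_\lam a_j\rangle|\ge\kappa|\xi|$. The real sequence
$$
x_n=\langle\xi,A^na_j\rangle
=\sum_{i=1}^q\langle\xi,\Pi_{\lam_i}a_j\rangle\,\lam_i^n
$$
has coefficients of size $O(|\xi|)$, so Proposition~\ref{prop:main} applies
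to it once $|\xi|$ is large. Lemma~\ref{lem:elem} then gives
$|\muhat(\xi)|\le(\kappa|\xi|)^{-8\eps^2b}$.

(ii) The vectors $\Pi_{\lam_i}a_j$ span an $A$-invariant subspace of $\C^d$
containing $\Dk$. By cyclicity it is all of $\C^d$. Hence
$\xi\mapsto\max_{i,j}|\langle\xi,\Pi_{\lam_i}a_j\rangle|$ is a norm on
$\R^d$, and for small $\kappa$ the $q$ cones $\Gamma_{\lam_i}(\kappa)$
cover $\R^d$. Apply (i) to each of them.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

Let $S$ be the shift on sequences $x=(x_n)_{n\ge0}$, so that
$(Sx)_n=x_{n+1}$. For a polynomial $F$, let $\|F\|_1$ be the sum of the
moduli of its coefficients. This norm is submultiplicative.

\subsection{Itineraries}
Fix an integer $k\ge2$ and put $L=2(k+1)^{2k}$. Let $\Pk_k$ be the set of
monic polynomials of degree between $1$ and $k$ whose roots all satisfy
$1/k\le|z|<1$. Let $X_k$ be the set of real sequences $x$ such that
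$P(S)x=0$ for some $P\in\Pk_k$. Every such sequence tends to zero.

Cut the circle $\R/\Z$ into $L$ equal arcs. The {\em itinerary} of
$x\in X_k$ is the word $w=(w_n)_{n\ge0}$ in the letters $0,\ldots,L-1$
defined by
$$
x_n\in\Bigl[\frac{w_n-1/2}{L},\frac{w_n+1/2}{L}\Bigr)+\Z .
$$
Observe that
\begin{equation}\label{eq:letter}
w_n\ne0\ \Longrightarrow\ \dZ{x_n}\ge\frac1{2L}.
\end{equation}

\begin{lemma}\label{lem:key}
If $x,\wt x\in X_k$ have the same itinerary, then $|x_n-\wt x_n|<1/L$ for
all $n\ge0$.
\end{lemma}

\begin{proof}
Put $y=x-\wt x$, so that $\dZ{y_n}<1/L$ for all $n$. Choose
$P,\wt P\in\Pk_k$ with $P(S)x=\wt P(S)\wt x=0$. Then $(P\wt P)(S)y=0$. Up
to a constant, $P\wt P$ is a product of at most $2k$ factors $1-z/z_i$ with
$|z_i|\ge1/k$. Therefore
$$
y_n=\sum_{i=1}^{2k}u_i\,y_{n+i}\quad(n\ge0),
\qquad\mbox{where}\quad\sum_{i=1}^{2k}|u_i|\le(1+k)^{2k}=\frac L2 .
$$
Suppose that $|y_n|\ge1/L$ for some $n$. Since $y$ tends to zero, there is
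a largest such $n$. The recurrence gives
$|y_n|\le\frac L2\cdot\frac1L=\frac12$. But then $|y_n|=\dZ{y_n}<1/L$, a
contradiction.
\end{proof}

For each word $w$ that occurs as an itinerary, fix one sequence
$x^w\in X_k$ with this itinerary, and one polynomial $P_w\in\Pk_k$ with
$P_w(S)x^w=0$. This polynomial nearly annihilates {\em every} $x\in X_k$
with itinerary $w$. Indeed, $P_w(S)x=P_w(S)(x-x^w)$ and
$\|P_w\|_1\le2^k\le L$, so by Lemma~\ref{lem:key} all terms of $P_w(S)x$
have modulus at most one. Thus, for any polynomial $F$,
\begin{equation}\label{eq:annih}
\bigl|\bigl(F(S)P_w(S)x\bigr)_0\bigr|\le\|F\|_1 .
\end{equation}

\subsection{The exceptional set}
For $\delta\in(0,1)$ and $N\ge1$, let $W_{k,N}(\delta)$ be the set of
itineraries that vanish for $n\ge kN$ and have at most $\delta N$ non-zero
letters. Define
$$
E_{k,N}(\delta)=\bigcup_{w\in W_{k,N}(\delta)}
\bigl\{z\in\C:\ |P_w(z)|\le2^{-N}\bigr\},
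$$
and then
$$
\Ek_k(\delta)=\bigcap_{N_0\ge1}\bigcup_{N\ge N_0}E_{k,N}(\delta),
\qquad
\Ek=\bigcup_{k\ge2}\ \bigcap_{0<\delta<1}\Ek_k(\delta).
$$

\begin{lemma}\label{lem:dim}
For each $k$ we have $\Dh(\Ek_k(\delta))\to0$ as $\delta\to0$. Hence
$\Dh(\Ek)=0$.
\end{lemma}

\begin{proof}
Give a word of length $kN$ with $r$ non-zero letters the weight $\delta^r$.
The total weight of all words is $(1+(L-1)\delta)^{kN}\le e^{kL\delta N}$,
and each word from $W_{k,N}(\delta)$ weighs at least $\delta^{\delta N}$.
So
$$
\#W_{k,N}(\delta)\le e^{hN},\qquad\mbox{where}\quad
h=kL\delta+\delta\log(1/\delta).
$$
Since $P_w$ is monic of degree at most $k$, a point with
$|P_w(z)|\le2^{-N}$ lies within $2^{-N/k}$ of a root of $P_w$. Thus
$E_{k,N}(\delta)$ is covered by at most $ke^{hN}$ disks of radius
$2^{-N/k}$. The series $\sum_Ne^{hN}2^{-\beta N/k}$ converges for
$\beta>kh/\log2$, whence $\Dh(\Ek_k(\delta))\le kh/\log2$. This bound tends
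to zero with $\delta$.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:concl}
Let $\lam_1,\ldots,\lam_q$ be as in Proposition~\ref{prop:main}. Choose
$k\ge\max\{q,2\}$ so large that $1/k\le|\lam_i|\le e^{-3/k}$ for all $i$.
Since $\lam_1\notin\Ek$, there is $\delta\in(0,1)$ such that
$\lam_1\notin E_{k,N}(\delta)$ for all large $N$.

Take a sequence $x$ as in the proposition. It belongs to $X_k$; let $w$ be
its itinerary, and put $N=\lceil\log R\rceil$. From now on $R$ is assumed
to be large, in terms of $\lam_1,\ldots,\lam_q$, $k$ and $\delta$ only.

For $n\ge kN$ we have $|x_n|\le qR^2e^{-3N}\le q/R<1/(2L)$, so $w_n=0$ by
\eqref{eq:letter}. Next, apply \eqref{eq:annih} with
$F(z)=\prod_{i=2}^q(z-\lam_i)$. The operator $F(S)$ removes every
exponential except the first, and we obtain
$$
R\cdot|F(\lam_1)|\cdot|P_w(\lam_1)|\le\|F\|_1 .
$$
Here $F(\lam_1)\ne0$ and $R>e^{N-1}$. As $e>2$, it follows that
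$|P_w(\lam_1)|\le2^{-N}$ for large $R$.

Since $\lam_1\notin E_{k,N}(\delta)$, the word $w$ cannot belong to
$W_{k,N}(\delta)$. So it has more than $\delta N$ non-zero letters, and
\eqref{eq:letter} yields
$$
\sum_{n=0}^\infty\dZ{x_n}^2\ge\frac{\delta N}{4L^2}
\ge\frac{\delta}{4L^2}\,\log R .
$$
This proves Proposition~\ref{prop:main}, and with it
Corollary~\ref{cor:sim} and Theorem~\ref{th:Sol}. \qed

\begin{remark}
The proof of Theorem~\ref{th:main}(i) used only that
$\lam\notin\Ek_k(\delta)$, and it gave the exponent
$\gam=2\eps^2\delta/L^2$. Hence, for fixed $k$, $\eps$ and $\beta>0$, one
exponent serves for all $\lam$ outside a set of dimension at most $\beta$.
This is the uniformity of the exponent obtained in
\cite[Theorem~4.2]{Sol25}.
\end{remark}

\section{Proof of Theorem~\ref{th:main}(ii) for non-diagonalizable matrices}
\label{sec:jordan}

We use the same set $\Ek$. By cyclicity and the Cayley--Hamilton theorem,
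the vectors $A^i\Pi_\lam a_j$ span $\C^d$, where $0\le i<d$,
$1\le j\le m$, and $\lam$ runs over the eigenvalues. It therefore suffices
to fix one such vector $v$ and a number $\kappa>0$, and to estimate
$\muhat(\xi)$ for large $\xi$ with $|\langle\xi,v\rangle|\ge\kappa|\xi|$.
Note that $(A-\lam)^dv=0$, and that $v=Q(A)a_j$ for a fixed polynomial $Q$,
because $\Pi_\lam$ is a polynomial in $A$. Implied constants below do not
depend on $\xi$.

Choose $k\ge\max\{d,2\}$ so that the moduli of all eigenvalues lie in
$[1/k,e^{-3d/k})$. Choose $\delta$ with $\lam\notin\Ek_k(\delta)$, and put
$N=\lceil(2d)^{-1}\log|\xi|\rceil$. The sequence
$x_n=\langle\xi,A^na_j\rangle$ lies in $X_k$, since the characteristic
polynomial of $A$ annihilates it. For $n\ge kN$ we have
$|x_n|=O(|\xi|e^{-3dN})=O(|\xi|^{-1/2})$. So, for large $\xi$, its
itinerary $w$ vanishes for $n\ge kN$.

Let $u=P_w(\lam)$. The binomial formula gives
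$$
(u-P_w(z))^d=u^d-G(z)P_w(z),\qquad\mbox{with}\quad\|G\|_1\le2^{(k+1)d}.
$$
The left-hand side is divisible by $(z-\lam)^d$, so
$u^dv=G(A)Q(A)P_w(A)a_j$. Pairing with $\xi$ and using \eqref{eq:annih}
with $F=GQ$, we get $|u|^d\,|\langle\xi,v\rangle|=O(1)$. Hence
$$
|P_w(\lam)|=O(|\xi|^{-1/d})=O(e^{-2N}),
$$
which is at most $2^{-N}$ for large $\xi$. As in Section~\ref{sec:concl},
the word $w$ then has more than $\delta N$ non-zero letters. By
\eqref{eq:letter} and Lemma~\ref{lem:elem},
$$
|\muhat(\xi)|\le\exp(-2\eps^2\delta N/L^2)\le|\xi|^{-\eps^2\delta/(dL^2)},
$$
and Theorem~\ref{th:main} is proved in full. \qed

\begin{thebibliography}{10}

\bibitem{Erd1}
Paul Erd\H{o}s.
\newblock On a family of symmetric {B}ernoulli convolutions.
\newblock {\em Amer. J. Math.}, 61:974--976, 1939.

\bibitem{Erd2}
Paul Erd\H{o}s.
\newblock On the smoothness properties of a family of {B}ernoulli
convolutions.
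\newblock {\em Amer. J. Math.}, 62:180--186, 1940.

\bibitem{EPSW}
Graham Everest, Alf van der Poorten, Igor Shparlinski, and Thomas Ward.
\newblock {\em Recurrence sequences}, volume 104 of {\em Mathematical
Surveys and Monographs}.
\newblock American Mathematical Society, Providence, RI, 2003.

\bibitem{FengYi}
De-Jun Feng and Tian-Han Yi.
\newblock On the {R}ajchman property of homogeneous self-affine measures.
\newblock Preprint, arXiv:2609.23474, 2026.

\bibitem{Kahane}
Jean-Pierre Kahane.
\newblock Sur la distribution de certaines s\'eries al\'eatoires.
\newblock {\em Bull. Soc. Math. France, M\'em.}, 25:119--122, 1971.

\bibitem{PSS00}
Yuval Peres, Wilhelm Schlag, and Boris Solomyak.
\newblock Sixty years of {B}ernoulli convolutions.
\newblock In {\em Fractal geometry and stochastics, II}, volume~46 of
{\em Progr. Probab.}, pages 39--65. Birkh\"auser, Basel, 2000.

\bibitem{Pisot}
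Charles Pisot.
\newblock La r\'epartition modulo 1 et les nombres alg\'ebriques.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (2)}, 7:205--248, 1938.

\bibitem{Rap22}
Ariel Rapaport.
\newblock On the {R}ajchman property for self-similar measures on $\R^d$.
\newblock {\em Adv. Math.}, 403:Paper No. 108375, 2022.

\bibitem{Shm14}
Pablo Shmerkin.
\newblock On the exceptional set for absolute continuity of {B}ernoulli
convolutions.
\newblock {\em Geom. Funct. Anal.}, 24(3):946--958, 2014.

\bibitem{ShSol16b}
Pablo Shmerkin and Boris Solomyak.
\newblock Absolute continuity of complex {B}ernoulli convolutions.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 161(3):435--453, 2016.

\bibitem{Sol22}
Boris Solomyak.
\newblock Fourier decay for homogeneous self-affine measures.
\newblock {\em J. Fractal Geom.}, 9(1-2):193--206, 2022.

\bibitem{Sol25}
Boris Solomyak.
\newblock Fourier decay and absolute continuity for typical homogeneous
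self-similar measures in $\R^d$ for $d\ge3$.
\newblock Preprint, arXiv:2508.14698, 2025.

\end{thebibliography}

\end{document}
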